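\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Matroids on $O((\log N)^{1/3})$ elements attain every characteristic set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $P$ be a nonempty finite set of primes with product $N$. We construct a matroid on $O((\log N)^{1/3})$ elements that is representable in exactly the characteristics in $P$, and another that is representable in exactly the characteristics outside $P$. For almost every $P$ this is optimal up to a constant factor, so it is a sharp quantitative form of the theorems of Kahn and Reid. It follows that the least characteristic in which an $n$-element matroid is representable can be $2^{\Omega(n^3)}$. The earlier lower bound was $2^{(n-7)/2}$.
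\end{abstract}

\section{Introduction}
The \emph{characteristic set} of a matroid is the set of characteristics of the fields over which it is representable. For squarefree $N\ge2$, let $P_N$ be the set of primes dividing $N$, and let $Q_N$ consist of $0$ and all other primes. By theorems of Rado \cite{rado} and V\'amos \cite{vamos}, a characteristic set that is neither empty nor the set of all characteristics is some $P_N$ or $Q_N$. Reid showed that every $Q_N$ occurs (see \cite[Section 6.8]{oxley}), and in 1982 Kahn \cite{kahn} showed that every $P_N$ occurs. We study the least number $m(P)$ of elements in a matroid with characteristic set $P$.

For a single prime, a construction of Brylawski \cite{brylawski} based on the binary expansion of $p$ gives $m(\{p\})=O(\log p)$. Bell, Funk, Kim and Mayhew \cite{bfkm} considered the inverse question. They let $c(n)$ be the least number such that every representable $n$-element matroid is representable in some positive characteristic at most $c(n)$, and proved
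\[\log_2c(n)\ge (n-7)/2,\qquad \log_2\log_2c(n)\le n^5.\]
We know of no earlier bound of the form $m(\{p\})=O((\log p)^{1-\epsilon})$ for all primes. A limit on any such bound comes from a theorem of Nelson \cite{nelson}: for $n\ge12$, there are at most $2^{n^3/4}$ representable matroids on a given $n$-element set. Most characteristic sets therefore need $\Omega((\log N)^{1/3})$ elements.

We show that this counting bound has the right order. For every squarefree $N\ge 2$,
\[m(P_N),\ m(Q_N)=O\big((\log N)^{1/3}\big).\]
In particular, $n$-element matroids have $2^{\Theta(n^3)}$ different characteristic sets, and $\log_2c(n)=\Omega(n^3)$. We do not determine the leading constants. The true order of $c(n)$ also remains open, because exceptional primes may admit much smaller matroids than typical ones.

The plan is to evaluate $N$ by Horner's rule in base $2^k$, storing the $k^2$ intermediate values in a matrix with $O(k)$ rows and columns. Each step is enforced by the vanishing of minors, and the choice of rows and columns for a minor spells out a $k$-bit digit. Small determinants perform arithmetic in the classical manner of von Staudt. Determinants that evaluate a chosen subset sum are familiar from spikes \cite{ggw}, and Shah \cite{shah} used them to prescribe determinants of binary matrices.

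The main difficulty is that all the other minors must behave in the same way in every permitted characteristic. As in \cite{kahn}, transcendentals prevent unwanted coincidences. We introduce them by splitting each value into additive shares, a device from cryptography \cite{isw}.

\section{Lemmas}
For a matrix $A$, let $M(A)$ be the column matroid of $[\,I\mid A\,]$. It has one element for each row and each column of $A$. Call two matrices of the same shape, over possibly different fields, \emph{alike} if they have the same singular square submatrices. Alike matrices have the same matroid, and $M(A)$ is representable over $F$ if and only if $A$ is alike to a matrix over $F$ \cite[Chapter 6]{oxley}.

The first lemma is a form of the rank formula of Hartfiel and Loewy \cite{hl}. The second is the usual device for representing a union of matroids \cite{pw}.

\begin{lemma}\label{free}
Let $A$ and $A'$ have the same shape, and declare some positions \emph{free}. Suppose that in each matrix every free entry is transcendental over the field generated by the other entries. If every square submatrix without free positions is singular in both matrices or in neither, then $A$ and $A'$ are alike.
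\end{lemma}
\begin{proof}
Let $H$ be a submatrix with a free entry $t$. Let $H_1$, $H_2$ and $H_0$ be obtained by deleting the row of $t$, the column of $t$, and both. We claim that
\[\rank H=1+\min(\rank H_1,\rank H_2).\]
The inequality $\le$ is clear. Let $\rho=\rank H_0$. Adding the row and column of $t$ to a nonzero $\rho\times\rho$ minor of $H_0$ gives a minor in which $t$ has a nonzero coefficient. Thus $\rank H\ge\rho+1$, which proves the claim if the minimum is $\rho$. Otherwise both ranks are $\rho+1$. The row of $t$ is then independent of the other rows already in $H_2$, so $\rank H=1+\rank H_1$.

The ranks of submatrices without free positions agree in $A$ and $A'$ by hypothesis. By the claim and induction on size, all ranks agree.
\end{proof}

\begin{lemma}\label{split}
Partition the rows of a square matrix into classes, and let $J$ be a set of columns. Suppose that the part of column $j\in J$ in class $L$ is $\gamma_{jL}v_{jL}$. Suppose also that the $v_{jL}$ and the other columns have entries in a field $K$, over which the $\gamma_{jL}$ are algebraically independent. Then the matrix is nonsingular if and only if, for some choice of classes $L(j)$, it becomes nonsingular when each column $j\in J$ is replaced by $v_{jL(j)}$ extended by zeros.
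\end{lemma}
\begin{proof}
Expand the determinant multilinearly in the columns of $J$. The determinants of the new matrices are the coefficients of the distinct monomials $\prod_j\gamma_{jL(j)}$.
\end{proof}

Next we write down equations that compute $N$. For the rest of the paper, put
\[k=\lceil(\log_2N)^{1/3}\rceil+1,\qquad B=2^k,\qquad \Omega=\mathbb Z/k^2\mathbb Z.\]
An \emph{array} is a family of field elements indexed by $\Omega$, and a \emph{scalar} is a single field element. Since $N<B^{k^2-k}$, we can write
\[N=\sum_{c=0}^{k^2-1}d_cB^{k^2-1-c},\qquad 0\le d_c<B,\qquad d_0=\cdots=d_{k-1}=0.\]
Let $S_c\subseteq\{0,\dots,k-1\}$ be the set of positions of the ones in the binary expansion of $d_c$. Add one further index $*$ to $S_{k^2-1}$. Let $\sigma$ be the transposition of $0,k\in\Omega$. The unknowns are scalars $a_0,\dots,a_k,a_*$ and an array $W$, subject to
\begin{align}
a_0-1=0,\qquad a_{i+1}-a_i-a_i&=0&&(0\le i<k),\label{e1}\\
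a_kW_c+\sum_{i\in S_c}a_i-W_{c+1}&=0&&(c\in\Omega),\label{e2}\\
W_{\sigma(c)}-W_c&=0&&(c\in\Omega).\label{e3}
\end{align}
Let $E_P$ consist of these equations and $a_*+a_0-1=0$. Let $E_Q$ consist of these equations and $a_*u-1=0$, where $u$ is one more unknown scalar.

\begin{lemma}\label{horner}
The equations $E_P$ are solvable over a field $F$ if and only if $\operatorname{char}F\in P_N$. The equations $E_Q$ are solvable over $F$ if and only if $\operatorname{char}F\in Q_N$.
\end{lemma}
\begin{proof}
Equation \eqref{e1} says that $a_i=2^i$. The first $k$ steps of \eqref{e2} give $W_k=B^kW_0$, so \eqref{e3} gives $B^kW_0=W_0$. Going once around $\Omega$, we find
\[W_0=B^{k^2}W_0+N+a_*=W_0+N+a_*.\]
Thus $a_*=-N$. Conversely, if $a_*=-N$, then starting the recurrence from $W_0=0$ solves \eqref{e2} and \eqref{e3}. The last equation says that $a_*$ is zero for $E_P$ and invertible for $E_Q$.
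\end{proof}

\section{Construction}
We define three kinds of equations, called gates, and attach a matrix to any solution of a system of gates. We show that the matroid of this matrix enforces the gates, and that all generic solutions give the same matroid. We then rewrite $E_P$ and $E_Q$ as small systems with generic solutions.

The \emph{layers} of $\Omega$ are its $k$ residue classes modulo $k$. A permutation of $\Omega$ is \emph{layered} if it maps layers onto layers. Both $\sigma$ and $c\mapsto c+1$ are layered.

\begin{definition}
An \emph{array gate} is one of the following conditions, imposed for all $c\in\Omega$:
\[
\mathrm{(S)}\ \ X_c+Y_c=Z_c,\qquad
\mathrm{(M)}\ \ Y_c=\beta(1-X_c),\qquad
\mathrm{(D)}\ \ X_c+Y_c+\alpha(T_c)=1.
\]
Here $X,Y,Z$ are unknown arrays, each possibly reindexed by a layered permutation, and $\beta,\alpha_1,\dots,\alpha_r$ are unknown scalars, with $r\ge0$. The sets $T_c\subseteq\{1,\dots,r\}$ are prescribed, and $\alpha(T)=\sum_{i\in T}\alpha_i$. A \emph{scalar gate} is the same with $X,Y,Z$ scalars; it has one index and one layer. The unknowns of a gate must be distinct.

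A \emph{system} is a finite set of gates, any two of which share at most one unknown. The \emph{inputs} of a gate are the entries of $X$, together with the entries of $Y$ in \textup{(S)}, with $\beta$ in \textup{(M)}, and with the $\alpha_i$ in \textup{(D)}. A solution is \emph{generic} if the inputs of each gate are algebraically independent over the prime field.
\end{definition}

In a generic solution, the entries of any one unknown are algebraically independent over the prime field, whether or not they are inputs.

Given a solution over a field $K$, we build a matrix $A$. Its first column $b$ consists of ones. Each unknown scalar owns one further column. Each unknown array $X$ owns $k$ columns, and its entry $X_c$, for $0\le c<k^2$, is assigned to column $\lfloor c/k\rfloor$. Each of these columns thus receives one entry from each layer. Every entry of every unknown array has its own new indeterminate as its \emph{weight}. Scalars have weight $1$.

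Each gate owns three rows for each of its layers. In the rows of layer $L$, we write the following vectors for each $c\in L$. Each vector goes in the column of the entry or scalar that it contains, multiplied by the corresponding weight.
\[
\begin{array}{c|ccc}
\mathrm{(S)}&(1,0,X_c)&(0,1,Y_c)&(1,1,Z_c)\\
\mathrm{(M)}&(X_c,1,0)&(Y_c,0,1)&(\beta,\beta,1)\\
\mathrm{(D)}&(1,0,X_c)&(0,1,Y_c)&(0,0,\alpha_i)
\end{array}
\]
Since the reindexings are layered, every column of every unknown of the gate gets exactly one vector in each layer. A gate (D) also owns $r$ \emph{extra rows}. The $i$th has $1$ in the column of $\alpha_i$, and $0$ in all other columns of the unknowns of the gate.

The remaining positions of $A$ lie in the rows of a gate and the columns of an unknown not in that gate. They are \emph{free}, and we fill them with further independent indeterminates. The \emph{size} of the system is the number of rows plus the number of columns of $A$.

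For instance, if $k=r=2$, then the rows of an array gate (D), with the free positions left out, are
\[
\left[\begin{array}{c|cc|cc|cc}
1&0&0&\gamma_0&\gamma_2&0&0\\
1&0&0&0&0&\delta_0&\delta_2\\
1&\alpha_1&\alpha_2&\gamma_0X_0&\gamma_2X_2&\delta_0Y_0&\delta_2Y_2\\\hline
1&0&0&\gamma_1&\gamma_3&0&0\\
1&0&0&0&0&\delta_1&\delta_3\\
1&\alpha_1&\alpha_2&\gamma_1X_1&\gamma_3X_3&\delta_1Y_1&\delta_3Y_3\\\hline
1&1&0&0&0&0&0\\
1&0&1&0&0&0&0
\end{array}\right],
\]
where $\gamma_c$ and $\delta_c$ are the weights of $X_c$ and $Y_c$.

\begin{lemma}\label{sound}
If $M(A)$ is representable over $F$, then the system has a solution over $F$. This remains true if $A$ is built with arbitrary nonzero weights and arbitrary free entries.
\end{lemma}
\begin{proof}
Let $A'$ be a matrix over $F$ alike to $A$. Scale its rows so that its first column consists of ones. The two matrices have the same zero entries. Two entries of a column are equal in $A'$ exactly when they are equal in $A$, because their difference is a $2\times2$ minor formed with $b$.

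Let $x$ be a scalar or an array entry, with weight $\gamma$. The positions where we wrote $\gamma$ hold a common value $\tilde\gamma\ne0$ in $A'$. The positions where we wrote $\gamma x$ also hold a common value, which we call $\tilde\gamma\tilde x$. Rescale the columns of scalars so that their $\tilde\gamma$ is $1$. Outside the free positions, $A'$ now has the form described above, with the values $\tilde x$.

Fix a gate and an index $c$. For (S) and (M), the determinants of the three vectors in the table are
\[Z_c-X_c-Y_c\qquad\text{and}\qquad\beta(1-X_c)-Y_c.\]
For (D), take the three rows of the layer of $c$ and the extra rows in $T_c$. Take the columns of $X_c$, $Y_c$, $b$ and the $\alpha_i$ with $i\in T_c$. Subtracting these $\alpha_i$ columns from $b$ leaves $(1,1,1-\alpha(T_c))$ followed by zeros. Up to sign and weights, this minor is therefore $1-\alpha(T_c)-X_c-Y_c$.

All these minors vanish in $A$, and hence in $A'$. So the values $\tilde x$ solve the system.
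\end{proof}

\begin{lemma}\label{uniform}
All generic solutions of a system, over all fields, give the same matroid $M(A)$.
\end{lemma}
\begin{proof}
Say that something is \emph{determined} if it does not depend on the field or the generic solution. By Lemma \ref{free}, it suffices to show that singularity is determined for square submatrices without free positions. Two gates share at most one unknown. So such a submatrix either uses the columns of at most one unknown besides $b$, or lies in the rows of a single gate.

\emph{Case 1: one unknown.} For an array, group the rows by the layer whose weights they carry, and put the rows on which its columns vanish in any class. By Lemma \ref{split}, we may assume that each column of the array is supported in one class and has weight $1$. For a scalar, use a single class.

The rank of the columns other than $b$ is now the sum of their ranks in the classes. Adding $b$ raises the rank if and only if it does so in some class. Within a class, every row is a restriction of a row of
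\[\begin{bmatrix}1&0&\cdots&0\\1&1&\cdots&1\\1&x_1&\cdots&x_h\end{bmatrix},\]
where the $x_i$ are algebraically independent. Up to sign, the minors of this matrix are $0$, $1$, $x_i$, $x_i-1$ and $x_i-x_j$. Hence all these ranks are determined.

\emph{Case 2: one gate.} Call the columns of $X,Y,Z$ \emph{local}, and the columns of $b,\beta,\alpha_i$ \emph{global}. By Lemma \ref{split}, we may assume that each local column is supported in one layer and has weight $1$.

Omitting a row amounts to working modulo its unit vector. For a layer $L$, let $o_L$ be the number of its omitted rows. Let $V_L\subseteq K^3$ be spanned by the unit vectors of these rows and the chosen local columns supported in $L$. A global column has the same part in every layer, and this part lies in $\Pi=\{(s,s,t):s,t\in K\}$. Put $U=\Pi\cap\bigcap_LV_L$. The diagonal map $\Pi\to\bigoplus_LK^3/V_L$ has kernel $U$, so the rank of the submatrix is
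\begin{equation}\label{rank}
\sum_L(\dim V_L-o_L)+\rho.
\end{equation}
Here $\rho$ is the rank of the chosen global columns in $(\Pi/U)\oplus K^J$, and $J$ is the set of chosen extra rows.

View each layer as a projective plane, and \emph{mark} the points given by its local vectors and its three unit vectors. The vectors of $X$ lie on one line and those of $Y$ on another. These lines meet in a unit vector $O$, which is $e_1$ for (M) and $e_3$ otherwise. The other two unit vectors are the points of these lines with parameters $x=0$ and $y=0$. The marked points are distinct.

For (S), the vectors of $Z$ lie on a third line through $O$, and $b$ is the point $z=1$ of this line. Three of the marked points and $b$ are collinear only if they lie on one of the three lines, or if they lie on different lines and their parameters satisfy $x+y=z$. By genericity, the latter happens exactly for the triples $(X_c,Y_c,Z_c)$. So $\dim V_L$ is determined, as is whether $(1,1,1)\in V_L$. Since $b$ is the only global column, \eqref{rank} is determined.

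For (M) and (D), three marked points are collinear exactly when they all lie on the $X$-line or all on the $Y$-line. So $\dim V_L$ is determined. Parametrize the line $\Pi$ by $\tau\in K\cup\{\infty\}$, using $(\tau,\tau,1)$ for (M) and $(1,1,\tau)$ for (D). Call the following points of $\Pi$ \emph{named}:
\[
0,\ 1,\ \beta,\ \infty\quad\text{for (M)},\qquad\quad
0,\ \infty,\ 1-\alpha(T)\ \ (T\subseteq\{1,\dots,r\})\quad\text{for (D)}.
\]
They are distinct in every generic solution. The only marked point on $\Pi$ is $e_3$, which is named, and the $X$-line and $Y$-line meet $\Pi$ in named points. The line through marked points with parameters $x$ and $y$ meets $\Pi$ at
\[\tau=\frac{y}{1-x}\quad\text{for (M)},\qquad\quad\tau=x+y\quad\text{for (D)}.\]
If $(x,y)=(X_c,Y_c)$, then $\tau$ is $\beta$ or $1-\alpha(T_c)$, respectively. If $y=0$ in (M), or $x=y=0$ in (D), then $\tau=0$. In every other case, substituting the gate equation for $y$ shows that $\tau$ is a nonconstant function of the entries of $X$ in this layer. Such a point differs from all named points and from all points arising in other layers.

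Thus $V_L\cap\Pi$ is the zero space, all of $\Pi$, a named point, or a point of this last kind. Which of these occurs, including which named point, is determined. The same then holds for $U$.

For (M), the global columns are the named points $1$ and $\beta$, so $\rho$ is determined. For (D), let $I$ index the chosen columns $\alpha_i$. Those with $i\in I\cap J$ have pivots in the extra rows and contribute $|I\cap J|$ to $\rho$. Those with $i\in I\setminus J$ represent the named point $\infty$. Clearing the pivot rows of $b$ leaves the vector $(1,1,1-\alpha(I\cap J))$, with ones in the extra rows $J\setminus I$. If $J\setminus I$ is nonempty, then $b$ is independent of the other columns. Otherwise it has become a named point. In both cases $\rho$ is determined, and so is \eqref{rank}.
\end{proof}

\begin{lemma}\label{compile}
Let $E$ be $E_P$ or $E_Q$. There is a system of size $O(k)$ that is solvable over exactly the same fields as $E$. If $E$ is solvable over $F$, then the system has a generic solution over an extension of $F$.
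\end{lemma}
\begin{proof}
Replace each unknown $v$ of $E$ by two \emph{shares}, writing $v=v^+-v^-$. Each equation of $E$ is a signed sum of at least two terms, which we rewrite as follows.
\begin{itemize}
\item An unknown $v$, possibly reindexed, becomes $v^+-v^-$, in that order.
\item Each occurrence of the constant $1$ becomes $t+\bar t$, with new scalars $t,\bar t$ and the gate $t+\bar t=1$. This is (D) with $r=0$.
\item A product $\beta X$ becomes $Y^{+-}-Y^{++}-Y^{--}+Y^{-+}$, with four new unknowns and the gates $Y^{\epsilon\delta}=\beta^\epsilon(1-X^\delta)$.
\item The digit sum in \eqref{e2} becomes $a^+(S_c)-a^-(S_c)$, where $a^\pm(S)=\sum_{i\in S}a_i^\pm$.
\end{itemize}
Call the unknowns introduced so far \emph{old}. Each equation now has $\ell\ge4$ summands. For each equation, introduce its own running sums $s_0,\dots,s_{\ell-1}$, which are arrays or scalars as appropriate, and put $s_\ell=s_0$. If the $j$th summand is $+v$ or $-v$, impose the gate
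\[s_{j-1}+v=s_j\qquad\text{or}\qquad s_j+v=s_{j-1},\]
respectively. If summands $j$ and $j+1$ come from the digit sum, impose the two gates
\[(s_{j-1})_c+(s_j)_c+a^+(S_c)=1,\qquad (s_j)_c+(s_{j+1})_c+a^-(S_c)=1.\]
These give $(s_{j+1})_c=(s_{j-1})_c+a^+(S_c)-a^-(S_c)$. For any value of $s_0$, this cycle of gates can be satisfied if and only if the equation holds. So the gates are solvable over the same fields as $E$.

We check that two gates share at most one unknown. This is clear for two gates outside the cycles. A gate (S) in a cycle contains exactly one old unknown. The two digit gates have disjoint sets of old unknowns, and each meets any gate outside the cycles in at most one. Hence no two gates share two old unknowns. Two gates share a running sum only if they are neighbours in a cycle, and then they share just one. Neighbours have no old unknown in common, because the two shares of each term appear in the order $+,-$, and each $t$, $\bar t$ and $Y^{\epsilon\delta}$ is a summand only once.

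Now take a solution of $E$ over $F$. Choose all entries of the shares $v^-$, of the scalars $t$ and of the initial sums $s_0$ to be independent indeterminates over $F$. Put $v^+=v+v^-$, and let the gates determine the rest. Any family containing at most one share of each unknown of $E$ has algebraically independent entries. So the gates outside the cycles have independent inputs. It also follows that each old unknown, and each of the lists $(a_i^+)$ and $(a_i^-)$, has independent entries. Every running sum is $\pm s_0$ plus an expression in the old unknowns, so its entries are independent over the field that the old unknowns generate. Hence the gates in the cycles have independent inputs too, and the solution is generic.

There are $O(1)$ arrays and array gates, and each contributes $O(k)$ to the size. There are $O(k)$ scalars and scalar gates, and each contributes $O(1)$.
\end{proof}

\begin{theorem}\label{main}
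There is an absolute constant $C$ such that, for every squarefree $N\ge2$,
\[m(P_N)\le C(\log_2N)^{1/3}\qquad\text{and}\qquad m(Q_N)\le C(\log_2N)^{1/3}.\]
If $N=p$ is prime, then the matroid for $P_N$ can be chosen representable over $\mathbb F_p$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{compile} to $E_P$. By Lemma \ref{horner}, the resulting system has a generic solution in every characteristic in $P_N$. By Lemma \ref{uniform}, these solutions all give one matroid, which has $O(k)$ elements and is representable in all these characteristics. By Lemmas \ref{sound} and \ref{horner}, it is representable in no other. The same argument applies to $E_Q$ and $Q_N$. The bounds follow since $k\le3(\log_2N)^{1/3}$.

For the last claim, build $A$ from any solution over $\mathbb F_p$, with all weights $1$ and all free entries $0$, and apply Lemma \ref{sound}.
\end{proof}

Nelson's bound shows that the exponent cannot be lowered.

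\begin{corollary}
For large $x$, all but at most $\sqrt x$ squarefree integers $2\le N\le x$ satisfy
\[(2\log_2N)^{1/3}<m(P_N),\ m(Q_N)\le C(\log_2N)^{1/3}.\]
In particular, $m(\{p\})=\Theta((\log p)^{1/3})$ for almost all primes $p$. Moreover, $n$-element matroids have $2^{\Theta(n^3)}$ different characteristic sets, and $\log_2c(n)=\Omega(n^3)$.
\end{corollary}
\begin{proof}
Adding loops does not change a characteristic set. So by \cite{nelson}, for $n\ge12$ at most $2^{n^3/4}$ nonempty sets $P$ have $m(P)\le n$. Taking $n=\lfloor(2\log_2x)^{1/3}\rfloor$ gives the lower bound with at most $\sqrt x$ exceptions, and Theorem \ref{main} gives the upper bound. The number of primes up to $x$ has order $x/\log x$, so the exceptions are a vanishing proportion of them.

By Theorem \ref{main}, the set $\{p\}$ is the characteristic set of an $n$-element matroid for every prime $p\le2^{(n/C)^3}$. There are $2^{\Omega(n^3)}$ such primes, which together with Nelson's bound gives the count. For large $n$, Bertrand's postulate supplies one of them that is at least $2^{(n/C)^3-2}$, which gives the bound on $c(n)$.
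\end{proof}

\begin{thebibliography}{99}
\bibitem{bfkm} J. Bell, D. Funk, B. D. Kim and D. Mayhew. Effective versions of two theorems of Rado. \emph{Q. J. Math.} 71 (2020), 599--618.
\bibitem{brylawski} T. Brylawski. Finite prime-field characteristic sets for planar configurations. \emph{Linear Algebra Appl.} 46 (1982), 155--176.
\bibitem{ggw} J. F. Geelen, A. M. H. Gerards and G. Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.
\bibitem{hl} D. J. Hartfiel and R. Loewy. A determinantal version of the Frobenius--K\"onig theorem. \emph{Linear Multilinear Algebra} 16 (1984), 155--165.
\bibitem{isw} Y. Ishai, A. Sahai and D. Wagner. Private circuits: securing hardware against probing attacks. In \emph{CRYPTO 2003}, 463--481.
\bibitem{kahn} J. Kahn. Characteristic sets of matroids. \emph{J. London Math. Soc.} (2) 26 (1982), 207--217.
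\bibitem{nelson} P. Nelson. Almost all matroids are nonrepresentable. \emph{Bull. London Math. Soc.} 50 (2018), 245--248.
\bibitem{oxley} J. Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\bibitem{pw} M. J. Piff and D. J. A. Welsh. On the vector representation of matroids. \emph{J. London Math. Soc.} (2) 2 (1970), 284--288.
\bibitem{rado} R. Rado. Note on independence functions. \emph{Proc. London Math. Soc.} (3) 7 (1957), 300--320.
\bibitem{shah} R. Shah. Determinants of binary matrices achieve every integral value up to $\Omega(2^n/n)$. arXiv preprint, 2020.
\bibitem{vamos} P. V\'amos. A necessary and sufficient condition for a matroid to be linear. In \emph{M\"obius Algebras}, University of Waterloo, 1971.
\end{thebibliography}
\end{document}
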